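\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}

\title{Bootstrapping Persistent Betti Numbers\\ on Arbitrary Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The smoothed bootstrap for persistent Betti numbers requires data with a Lebesgue density, together with an estimate of that density. We remove both requirements. For an iid sample from any distribution on any separable metric space, a moment bound on the number of neighbors of a point implies that persistent Betti numbers are approximately normal at all but a vanishing proportion of sample sizes. The error is polynomially small and involves no dimension. Their law is estimated consistently, uniformly over spaces and distributions, by resampling the observed points alone. Discarding a random, vanishing fraction of the data eliminates the exceptional sizes. Without such a step they are unavoidable: we construct Vietoris--Rips Betti numbers whose law is far from normal and cannot be estimated consistently by any method. For a fixed density on an unknown manifold we obtain a central limit theorem and bootstrap consistency along the full sequence of sample sizes. This holds at all but countably many scales, and at every scale if the density has no flat part. The proofs rest on a normal approximation theorem in which stability under deletions replaces spatial stabilization.
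\end{abstract}

\section{Introduction}

Persistent homology can be computed from pairwise distances alone. For this reason it is applied to data in high dimensions, on unknown manifolds, and in spaces with no coordinates at all. The distribution theory of its basic summaries, the persistent Betti numbers, covers a much narrower range.

In the thermodynamic regime, where a typical point has a bounded number of neighbors, central limit theorems were proved for Betti numbers in \cite{YSA} and for persistent Betti numbers in \cite{HST,KP}. They were recently extended to other homology theories in \cite{Tada}. All of these results concern point processes in $\R^d$ with a Lebesgue intensity. On manifolds, a law of large numbers is proved in \cite{GTT}, where the central limit theorem is left open.

Confidence sets for the persistence diagram of the support of a distribution are constructed in \cite{Fasy}. For the fluctuations of persistent Betti numbers, the main result is that of Roycraft, Krebs and Polonik \cite{RKP}. They argue that the standard bootstrap fails (see also \cite{Su}), and prove consistency for a smoothed bootstrap which samples from a density estimate. Their simulations show the coverage deteriorating with the dimension. They ask whether the standard bootstrap can be corrected, whether an unknown manifold can be accommodated, and whether rates can be obtained.

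The purpose of this paper is to show that neither normality nor inference depends on the geometry of the underlying space. Our only hypothesis is a moment bound on the number of neighbors, which in $\R^d$ follows from the $L_p$ condition of \cite{RKP}. We prove three theorems.
\begin{enumerate}
\item On every separable metric space, persistent Betti numbers are within $n^{-c}$ of a normal law for all but $O(n^{1-c})$ of the sample sizes between $n/4$ and $n$. Resampling without smoothing estimates their law, with error bounds that depend on neither the space nor the distribution (Theorem~\ref{thm:main}).
\item On manifolds, and on singular sets such as unions of manifolds, the central limit theorem and bootstrap consistency hold along all sample sizes, outside a countable and often empty set of scales (Theorem~\ref{thm:manifold}).
\item In general, exceptional sample sizes do occur, and no procedure is uniformly consistent at them (Theorem~\ref{thm:lower}).
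\end{enumerate}

The proof of the first theorem has two parts. We show that a statistic is nearly normal if the cost of adding a point is unaffected by deleting any subset of a small random portion of the sample. We then observe that, for persistent Betti numbers, this cost is a difference of increasing functions of the sample. Their means are bounded and monotone in the sample size, so they can increase quickly at only a few sizes. No radius of stabilization and no percolation estimate is needed.

Section~\ref{sec:general} develops the theory for general statistics. Section~\ref{sec:complexes} introduces the topological statistics, and Section~\ref{sec:topology} contains the main results. Proofs are collected in Appendix~\ref{app}.

\section{Deletion-Stable Statistics}\label{sec:general}

\subsection{Central Limit Theorems from Add-One Costs}

Penrose and Yukich \cite{PY} derive asymptotic normality from a moment bound and the requirement that the cost of adding a point be determined within a finite radius. Quantitative versions compare this cost with its value in a smaller window \cite{CS,LPY}. These arguments use space to make the costs at different points nearly independent.

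We use the covariance identity of Chatterjee \cite{Cha}, but approximate the cost by a function of small total influence, constructed with Russo's formula \cite{Russo}. The idea that regularity of a convex mean controls long-range dependence goes back at least to \cite{AKN}. Concentration of submodular functions is well known \cite{Von}; what is needed here is their normal approximation.

\subsection{Deletion Stability}

Let $X_0,X_1,\dots$ be iid with law $P$ on a measurable space $\cX$. Let $\psi$ be a measurable $\R^k$-valued function of finite multisets in $\cX$. For a finite set $A$ of positive integers, write $\psi(A)$ for its value on $\{X_i\}_{i\in A}$, and define the \emph{add-one cost}
\[
D(A)=\psi(A\cup\{0\})-\psi(A).
\]
Put $[m]=\{1,\dots,m\}$, with $[m]=\emptyset$ for $m\le0$, and
\[
\theta_m=\E\psi([m]),\qquad \Sigma_m=\frac{\Cov\psi([m])}{m},\qquad
\cL_m=\text{law of }\frac{\psi([m])-\theta_m}{\sqrt m}.
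\]
We write $|\cdot|$ for the Euclidean or Hilbert--Schmidt norm and $W_2$ for the $2$-Wasserstein distance. Normal laws may be degenerate. Fix $p\in(2,3]$ and $M<\infty$. We say that (E) holds at $m$ if
\begin{equation}\tag{E}
\E|D([m-1])|^p\le M.
\end{equation}

\begin{definition}[Deletion Instability]
For integers $m,\ell\ge1$, let
\[
\omega(m,\ell)=\E\Big[1\wedge\max_{[m-1-\ell]\subseteq A\subseteq[m-1]}|D(A)-D([m-1])|\Big].
\]
With $\gamma=(p-2)/14$ and $\ell_m=\lceil m^{1-\gamma}\rceil$, let $\delta_m=\omega(m,\ell_m)+1/m$.
\end{definition}

Thus $\ell$ observations are set aside, and an adversary who sees all the data may delete any of them. In this section $C<\infty$ and $c\in(0,1]$ denote constants that depend only on $k,p,M$ and may change from line to line. In particular, $\cX$, $P$ and $\psi$ are free to vary with the sample size.

\subsection{Technical Results}\label{sec:technical}

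For a function $G$ of independent variables, let $G^{(j)}$ be its value after the $j$th variable is replaced by an independent copy. Its \emph{total influence} is $I(G)=\sum_j\E|G-G^{(j)}|$. The following lemma takes the place of localization to a ball.

\begin{lemma}\label{lem:smooth}
Let (E) hold at $m$, and let $1\le\ell\le m$ and $L\ge1$. There is a function $G=G(X_0,\dots,X_{m-1})$ with values in $[-L,L]^k$ such that $I(G)\le CLm/\ell$ and
\[
\|G-D([m-1])\|_2\le CL^{1-p/2}+CL\big(\omega(m,\ell)+1/\ell\big)^{1/2}.
\]
\end{lemma}

It yields joint normality over overlapping subsamples.

\begin{proposition}\label{prop:clt}
Let $n/4\le m\le n$ and let (E) hold at $m$. Let $T_A$ be $k'\times k$ matrices indexed by the $m$-subsets of $[n]$, where $k'\le2k$ and $\sum_A\|T_A\|_{\rm op}\le4$. Then $V=m^{-1/2}\sum_AT_A(\psi(A)-\theta_m)$ satisfies
\[
W_2\big(\text{\rm law of }V,\ \cN(0,\Cov V)\big)\le C\delta_m^c.
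\]
In particular, $W_2(\cL_m,\cN(0,\Sigma_m))\le C\delta_m^c$.
\end{proposition}

Suppose now that $X_1,\dots,X_n$ are observed. Let $(A_i,B_i)$, $i\le n$, be iid pairs of $m$-subsets of $[n]$, independent of the data, with a law invariant under permutations of $[n]$. Set
\begin{equation}\label{eq:Gamma}
\hat\Gamma=\frac1{2mn}\sum_{i=1}^n\big(\psi(A_i)-\psi(B_i)\big)\big(\psi(A_i)-\psi(B_i)\big)^{\!\top}.
\end{equation}

\begin{proposition}\label{prop:conc}
If $n/4\le m\le n$ and (E) holds at $m$, then $\E|\hat\Gamma-\E\hat\Gamma|\le C\delta_m^c$.
\end{proposition}

\subsection{Bootstrap Without Smoothing}\label{sec:boot}

We estimate the sampling law by a centered normal law with a resampled covariance. Both of the following schemes evaluate $\psi$ only on subsets of the data.

\emph{Half-sampling.} For $m\le n/2$, let $\tilde\Sigma_m$ be \eqref{eq:Gamma} with uniformly chosen disjoint pairs. This unbiased estimator of $\Sigma_m$ is familiar from the theory of $U$-statistics \cite{WL,XZS}. The consistency theory of \cite{XZS} treats $m=o(\sqrt n)$, whereas here $m$ is proportional to $n$.

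\emph{Partial replacement.} Large subsamples cannot be disjoint. We therefore replace a small fraction $t$ of a subsample by unused observations and extrapolate to $t=1$. For $n\ge8$, let
\[
\eps=\eps_n=\tfrac14(\log n)^{-1/4},\qquad J=\lceil(\log n)^{3/4}\rceil .
\]
Draw $N$ uniformly from the integers in $[(1-2\eps)n,(1-\eps)n]$, independently of the data. Given $N$, let $A$ be a uniform $N$-subset of $[n]$. Obtain $B$ by exchanging $\min\{\mathrm{Bin}(N,t),n-N\}$ random elements of $A$ for as many random elements outside $A$. Let $\hat\Gamma(t)$ be \eqref{eq:Gamma} for such pairs, with $m=N$. For $1\le j\le J$, set
\[
t_j=\frac{\eps(J+j)}{4J},\qquad z_j=1-t_j,\qquad
w_j=(1-z_j^2)\prod_{l\ne j}\frac{z_l(1-z_lz_j)}{z_l-z_j}.
\]
Let $\hat\Sigma_n$ be the positive semidefinite matrix nearest to $\sum_jw_j\hat\Gamma(t_j)$. The weights come from classical interpolation of bounded analytic functions. Similar extrapolation is used in population recovery \cite{MS,PSW}.

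\begin{theorem}\label{thm:boot}
(i) If $n/4\le m\le n/2$ and (E) holds at $m$, then
\[
\E W_2(\cL_m,\cN(0,\tilde\Sigma_m))\le C\delta_m^c.
\]
(ii) If (E) holds at every $m\in[n/2,n]$, then
\begin{align}
\E W_2(\cL_N,\cN(0,\hat\Sigma_n))&\le Ce^{-\sqrt{\log n}/32}+C5^J(\E\delta_N)^c,\label{eq:bootN}\\
W_2(\cL_n,\cL_N)&\le C\big(\omega(n,\lceil2\eps n\rceil)+\eps\big)^c.\label{eq:nN}
\end{align}
\end{theorem}

Stabilizing statistics are deletion-stable. To state this, recall conditions (E1) and (S2) of \cite{RKP} for a distribution on $\R^d$, and write $\psi_n(S)=\psi(n^{1/d}S)$. The first bounds a moment of order greater than $2$ of the cost $D([n])$ of $\psi_n$, uniformly in $n$. The second says that this cost has a locally determined radius of stabilization which is tight in $n$.

\begin{corollary}\label{cor:stab}
Let $P$ have a density $f\in L_2(\R^d)$, and let the components of $\psi$ satisfy (E1) and (S2) for $P$. Then the $W_2$ distance from the law of $n^{-1/2}(\psi_n([n])-\E\psi_n([n]))$ to the set of normal laws tends to zero. If these laws converge, then half-sampling with $m=\lfloor n/2\rfloor$, applied to $\psi_{m-1}$, estimates the limit consistently.
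\end{corollary}

\section{Simplicial Complexes and Persistent Homology}\label{sec:complexes}

\subsection{Simplicial Complexes}

Let $(\cX,\rho)$ be a separable metric space, with closed balls $B_x(r)$. Let $\tau\ge0$ be a measurable function of nonempty finite multisets, increasing under inclusion, with $\diam\sigma\le2\tau(\sigma)$. It defines the filtration
\[
K^r(A)=\{\emptyset\ne\sigma\subseteq A:\ \tau(\{X_i\}_{i\in\sigma})\le r\}.
\]
The Vietoris--Rips filtration has $\tau(\sigma)=\frac12\diam\sigma$. The \v Cech filtration has $\tau(\sigma)=\inf_z\max_{x\in\sigma}\rho(z,x)$.

\subsection{Persistent Betti Numbers}

Fix a field, and let $C_q$, $Z_q$ and $B_q$ denote chains, cycles and boundaries. For $r\le s$, the persistent Betti number
\[
\beta_q^{r,s}(A)=\dim Z_q(K^r(A))-\dim\big(Z_q(K^r(A))\cap B_q(K^s(A))\big)
\]
counts the $q$-dimensional features born by time $r$ and alive at time $s$. Let
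\[
Y(A)=\{x\in C_{q+1}(K^s(A)):\ \partial x\in C_q(K^r(A))\},
\]
and let $\deg_B(j)$ be the number of $i\in B$ with $\rho(X_i,X_j)\le2s$.

\begin{lemma}\label{lem:super}
We have
\[
\beta_q^{r,s}(A)=\dim Z_q(K^r(A))+\dim Z_{q+1}(K^s(A))-\dim Y(A).
\]
Let $\varphi(A)$ be any of these three dimensions. For $A\subseteq B$ and $j\notin B$,
\begin{equation}\label{eq:super}
0\le\varphi(A\cup\{j\})-\varphi(A)\le\varphi(B\cup\{j\})-\varphi(B)\le(1+\deg_B(j))^{q+1}.
\end{equation}
If $A$ is partitioned into sets $A_i$, then $|\varphi(A)-\sum_i\varphi(A_i)|$ is at most the number of $q$- and $(q+1)$-simplices of $K^s(A)$ lying in no single $A_i$.
\end{lemma}

The counting bounds are variants of \cite[Lemma 2.11]{HST}. Monotonicity of the kind in \eqref{eq:super} is used in \cite{YSA,HST} to prove weak stabilization as a window grows. We use it as the sample size grows.

\section{Bootstrapping Topological Statistics}\label{sec:topology}

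\subsection{General Conditions}

From now on $\psi=(\beta_{q_i}^{r_i,s_i})_{i=1}^k$, where $q_i\le q$ and $0\le r_i\le s_i\le s$. For some $a>2q+2$ we assume that
\begin{equation}\tag{D}
\int\big(nP(B_x(2s))\big)^a\,P(dx)\le M.
\end{equation}
For a density on $\R^d$ and $s$ of order $n^{-1/d}$, this follows from $f\in L_{a+1}$, which is the density hypothesis of \cite[Corollary 4.2]{RKP}. Condition (D) also allows fractal supports, mixtures of dimensions, and dimensions that grow with $n$. In Lemma~\ref{lem:stable} and Theorem~\ref{thm:main}, the constants $C,c$ depend only on $k,q,a,M$.

\subsection{Stability of Persistent Betti Numbers}

Let $\Phi$ be the sum of the $3k$ functions that Lemma~\ref{lem:super} associates with the components of $\psi$. Let $D^\Phi$ be its add-one cost, and put $\mu_m=\E D^\Phi([m-1])$. By \eqref{eq:super}, $\mu_m$ is nonnegative and nondecreasing.

\begin{lemma}\label{lem:stable}
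Under (D), condition (E) holds at every $m\le n$, with $p=\min\{3,a/(q+1)\}$ and bound $C$. For every $\ell\ge1$,
\[
\omega(m,\ell)\le\mu_m-\mu_{m-\ell}\qquad\text{and}\qquad\sum_{m=1}^n\omega(m,\ell)\le C\ell .
\]
\end{lemma}

\subsection{Bootstrap Results for Metric Spaces}

We can now state the main result.

\begin{theorem}[Arbitrary Distributions]\label{thm:main}
Let $n\ge16$, and let $P$ be any distribution on a separable metric space satisfying (D).
\begin{enumerate}
\item[(a)] For all but at most $Cn^{1-c}$ integers $m\in[n/4,n]$,
\[
W_2(\cL_m,\cN(0,\Sigma_m))\le Cn^{-c},
\]
and, when $m\le n/2$, also $\E W_2(\cL_m,\cN(0,\tilde\Sigma_m))\le Cn^{-c}$.
\item[(b)] With the randomized sample size $N$, and with no exception,
\[
\E W_2(\cL_N,\cN(0,\Sigma_N))\le Cn^{-c},\qquad
\E W_2(\cL_N,\cN(0,\hat\Sigma_n))\le Ce^{-\sqrt{\log n}/32}.
\]
\item[(c)] For all but at most $Cn(\log n)^{-c}$ integers $m\in[n/2,n]$, the estimator $\hat\Sigma_m$ computed from $X_1,\dots,X_m$ satisfies
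\[
\E W_2(\cL_m,\cN(0,\hat\Sigma_m))\le C(\log n)^{-c}.
\]
\end{enumerate}
\end{theorem}

Suppose that the eigenvalues of $\Sigma_m$, $n/4\le m\le n$, are bounded below by a fixed positive number. By (b) and Slutsky's lemma, the ellipsoid
\[
\big\{\theta:\ (\psi([N])-\theta)^\top\hat\Sigma_n^{-1}(\psi([N])-\theta)\le N\chi^2_{k,1-\alpha}\big\}
\]
covers $\theta_N$ with probability tending to $1-\alpha$. The convergence is uniform over all such spaces, distributions and filtration parameters. Here $N$ is known to the analyst and $N/n\to1$, but $\theta_N$ is not interchangeable with $\theta_n$ at precision $\sqrt n$. Part (c) gives the corresponding region for the mean at the full sample size, which is the parameter studied in \cite{RKP}.

The proof uses only Lemma~\ref{lem:stable}, whose conclusions are preserved by integration. Hence the theorem also holds for components $\int\beta_q^{u,v}\,\nu(du,dv)$, where $\nu$ is a signed measure of total variation at most $1$ on $\{0\le u\le v\le s\}$. This includes normalized total persistence up to time $s$.

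\subsection{Bootstrap Results for Manifolds}

Let $\cH^d$ be $d$-dimensional Hausdorff measure. Let $\cM\subseteq\R^{d'}$ be a countably $d$-rectifiable Borel set with $\cH^d(\cM\cap B_x(t))\le C_0t^d$ for all $x$ and $t$. Examples are $\R^d$ and any finite union of compact $d$-dimensional $C^1$ submanifolds. Let $P$ have density $f$ with respect to $\cH^d$ on $\cM$, with $f\in L_{a+1}$ for some $a>2q+2$. Fix $\psi$ for the Vietoris--Rips or \v Cech filtration of $\R^{d'}$. For a scale $\lambda>0$, put
\[
\psi_n(S)=\psi\big((n/\lambda)^{1/d}S\big).
\]

\begin{theorem}[Unknown Manifolds]\label{thm:manifold}
There is a countable set $\Lambda\subset(0,\infty)$, depending only on $d$ and $\psi$, with the following property. If $\PP(\lambda f(X_0)\in\Lambda)=0$, then for some matrix $\Sigma$,
\[
n^{-1/2}\big(\psi_n([n])-\E\psi_n([n])\big)\xrightarrow{d}\cN(0,\Sigma).
\]
The estimators $\hat\Sigma_n$ for $\psi_n$ and $\tilde\Sigma_{\lfloor n/2\rfloor}$ for $\psi_{\lfloor n/2\rfloor}$ both converge to $\Sigma$ in probability. The condition holds for all but countably many $\lambda$, and for every $\lambda$ if $f(X_0)$ has no atoms.
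\end{theorem}

Once the filtration radii are chosen, $\hat\Sigma_n$ requires no knowledge of $\cM$, $f$ or $d$. The half-sample version uses $d$ only to enlarge the radii by a factor of about $2^{1/d}$, in the spirit of classical subsampling \cite{PRW}.

\subsection{Exceptional Sample Sizes}

The exceptions in Theorem~\ref{thm:main}(a) and (c) cannot be removed, even by changing the procedure.

\begin{theorem}[Necessity of Exceptions]\label{thm:lower}
There are constants $M,c>0$ such that the following holds for infinitely many $n$. There exist $r>0$ and distributions $P,P'$ on a finite subset of a Euclidean space, both giving mass at most $M/n$ to every ball of radius $2r$ centered in that subset, such that for the Vietoris--Rips Betti number $\psi=\beta_2^{r,r}$ over $\mathbb F_2$:
\begin{enumerate}
\item[(a)] $\cL_n(P)$ is at $W_2$ distance at least $c$ from every normal law;
\item[(b)] every estimator $\hat\cL$ based on $X_1,\dots,X_n$, possibly randomized, satisfies
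\[
\max_{Q\in\{P,P'\}}\E_QW_2(\hat\cL,\cL_n(Q))\ge c.
\]
\end{enumerate}
\end{theorem}

The construction realizes a low-density parity-check code as a space of $2$-cycles. It uses the principle that a large minimum distance forces a sharp erasure threshold \cite{TZ}.

\section{Discussion}

Under (D), normality and resampling inference for persistent Betti numbers hold at almost every sample size, and in general they fail at some. Several questions remain.

The exponents in Theorem~\ref{thm:main} are small and have not been optimized. We do not know whether the logarithmic rate in (c) is necessary. The weights $w_j$ are large, so partial replacement is mainly of theoretical interest. Half-sampling has no tuning parameter and is the natural scheme to try in practice. We have not studied either scheme numerically.

The ambient dimension in Theorem~\ref{thm:lower} grows with $n$. It would be interesting to know whether such examples exist in a fixed dimension. The set $\Lambda$ in Theorem~\ref{thm:manifold} consists of the intensities at which a mean add-one cost for a Poisson process in $\R^d$ jumps. Showing that it is empty is a matter of strong stabilization in $\R^d$, which is the subject of \cite{KP}; we have not used those results. Finally, filtrations that lose simplices when a point is added fall outside Lemma~\ref{lem:super}, although Section~\ref{sec:general} applies to them whenever $\omega$ can be bounded.

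\appendix
\section{Proofs of Main Results}\label{app}

\subsection{Preliminary Inequalities}

Let $Z=(Z_1,\dots,Z_n)$ have independent coordinates, and let $Z'$ be an independent copy. Let $Z^{(j)}$ and $Z^{[j]}$ be obtained by taking coordinate $j$, respectively coordinates $1,\dots,j$, from $Z'$. Put
\[
\Delta_jF=F(Z)-F(Z^{(j)}),\qquad\tilde\Delta_jF=F(Z^{[j-1]})-F(Z^{[j]}).
\]
These two variables have the same law. As in \cite{Cha},
\begin{equation}\label{eq:cov}
\E[FH]-\E F\,\E H=\frac12\sum_j\E[\Delta_jH\,\tilde\Delta_jF].
\end{equation}
To see this, telescope $\E[H(Z)(F(Z)-F(Z'))]$ and exchange $Z_j$ with $Z_j'$ in the $j$th term.

If $F_j$ does not depend on $Z_j$, then Burkholder's inequality for the Doob martingale gives, for $2\le p'\le3$,
\begin{equation}\label{eq:burk}
\|F-\E F\|_{p'}^2\le C\sum_j\|F-F_j\|_{p'}^2.
\end{equation}
In particular, under (E) the $p$th moment of $\cL_m$ is at most $C$.

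For positive semidefinite matrices,
\begin{equation}\label{eq:gauss}
W_2(\cN(0,\Sigma),\cN(0,\Sigma'))\le|\Sigma^{1/2}-\Sigma'^{1/2}|\le C|\Sigma-\Sigma'|^{1/2}.
\end{equation}

Finally, suppose that two laws on $\R^{k'}$ have $p$th moments at most $C$, and that their characteristic functions differ by at most $C\eta(1+|u|)^3$, where $\eta\le1$. Then
\begin{equation}\label{eq:fourier}
\text{their $W_2$ distance is at most }C\eta^c.
\end{equation}
Indeed, after convolution with $\cN(0,h^2I)$, $h\le1$, their densities differ by at most $C\eta h^{-k'-3}$. Splitting at radius $1/h$ bounds the total variation distance by $C\eta h^{-2k'-3}+Ch^2$. Take $h=\eta^{1/(2k'+5)}$. A maximal coupling and H\"older's inequality bound the $W_2$ distance of the smoothed laws by $Ch^{1-2/p}$, and the smoothing costs at most $Ch$.

\subsection{Proofs of Section~\ref{sec:technical}}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
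We work with one component at a time. Let $g(A)$ be $D(A)$ clipped to $[-L,L]$. By (E),
\[
\|g([m-1])-D([m-1])\|_2\le CL^{1-p/2}.
\]
Let $h=\ell/(4m)$, and give each $j\in[m-1]$ an independent uniform label $U_j\in[0,1]$. For $(u,v)\in[0,h]\times[h,2h]$, define
\[
G_{u,v}=\min\big\{g(A):\ \{j:U_j>v\}\subseteq A\subseteq\{j:U_j>u\}\big\}.
\]
Let $G$ be the average of $G_{u,v}$ over the labels and over $(u,v)$ in this square.

Every $A$ in the minimum arises from $[m-1]$ by deleting a subset of $S=\{j:U_j\le2h\}$. Since $\E|S|\le\ell/2$, Chebyshev's inequality gives $\PP(|S|>\ell)\le2/\ell$. By exchangeability,
\[
\E|G-g([m-1])|^2\le4L^2\big(\omega(m,\ell)+2/\ell\big).
\]
This proves the approximation bound.

Each index is independently \emph{absent}, \emph{free} or \emph{present}, with probabilities $u$, $v-u$ and $1-v$. Let $y_j^0$ and $y_j^1$ be the values of $G_{u,v}$ when $j$ is declared absent and present, respectively. When $j$ is free, the value is $y_j^0\wedge y_j^1$. Differentiating the polynomial $e(u,v)=\E G_{u,v}$ gives
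\[
\partial_ue=\sum_j\E[y_j^0-y_j^0\wedge y_j^1],\qquad
-\partial_ve=\sum_j\E[y_j^1-y_j^0\wedge y_j^1].
\]
Hence $\sum_j\E|y_j^1-y_j^0|=\partial_ue-\partial_ve$. Since $|e|\le L$, the average of this quantity over the square is at most $4L/h$.

Now $y_j^0$ does not depend on $X_j$, and $|G_{u,v}-y_j^0|\le|y_j^1-y_j^0|$. Therefore
\[
\E|G_{u,v}-G_{u,v}^{(j)}|\le2\E|y_j^1-y_j^0|.
\]
The variable $X_0$ contributes at most $2L$, so $I(G)\le8L/h+2L\le34Lm/\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clt}]
By \eqref{eq:burk}, $\|V\|_p\le C$, so we may assume $\delta=\delta_m\le1$. Let $W$ be the projection of $V$ on a unit vector, and let $\sigma^2$ be its variance. Put $H=e^{iuW}$ and $\phi(u)=\E H$. Write $\Delta_j=\Delta_jW$ and $\tilde\Delta_j=\tilde\Delta_jW$, formed with an independent copy $X'$ of $X=(X_1,\dots,X_n)$.

For $j\in A$, the increment $\Delta_j\psi(A)$ is the cost of adding $X_j$ to the points indexed by $A\setminus\{j\}$, minus the cost of adding $X_j'$. Thus $\sqrt m\,\Delta_j$ is a linear combination of copies of $D([m-1])$, with coefficient vectors of total norm at most $8$. In particular, $\|\Delta_j\|_p\le Cm^{-1/2}$.

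We have $\Delta_jH=iu\Delta_jH_*+O(|u\Delta_j|^{p-1})$, where $\Delta_jH_*$ denotes the product $H\cdot\Delta_j$. Apply \eqref{eq:cov} to $\phi'(u)=i\E[WH]$ and to $\sigma^2$. By H\"older's inequality for the remainder,
\begin{equation}\label{eq:ode}
|\phi'(u)+u\sigma^2\phi(u)|\le|u|\sum_{j=1}^n|\Cov(\Delta_j\tilde\Delta_j,H)|+C|u|^{p-1}m^{1-p/2}.
\end{equation}

Apply Lemma~\ref{lem:smooth} with $\ell=\ell_m$ and $L=\delta^{-\gamma/4}$, noting that $\omega(m,\ell_m)+1/\ell_m\le2\delta^{1/2}$. Substitute $G$ for every add-one cost in $\sqrt m\,\Delta_j$. This gives a function $G_j$ with
\[
|G_j|\le CL,\qquad I(G_j)\le CLm^\gamma,\qquad\|G_j-\sqrt m\,\Delta_j\|_2\le C\delta^c.
\]
Define $\tilde G_j$ in the same way from $\tilde\Delta_j$. The product $F_j=G_j\tilde G_j$, viewed as a function of the $2n$ variables $(X,X')$, satisfies
\[
|F_j|\le CL^2,\qquad I(F_j)\le CL^2m^\gamma,\qquad\E|F_j-m\Delta_j\tilde\Delta_j|\le C\delta^c.
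\]

Apply \eqref{eq:cov} again, now to $F_j$ and $H$ as functions of these $2n$ variables. Resampling one variable changes $H$ by at most $|u|m^{-2\gamma}$, except on an event of probability at most $Cm^{-p/2+2\gamma p}$. On that event the change is at most $2$. Hence
\[
|\Cov(F_j,H)|\le|u|m^{-2\gamma}I(F_j)+CL^2m^{1-p/2+2\gamma p}\le C(1+|u|)L^2m^{-\gamma},
\]
because $1-p/2=-7\gamma$ and $p\le3$. Also $L^2m^{-\gamma}\le\delta^{\gamma/2}$, since $1/m\le\delta$.

As $n\le4m$, the right side of \eqref{eq:ode} is at most $C(1+|u|)^2\delta^c$. Integrating the derivative of $e^{u^2\sigma^2/2}\phi(u)$ gives
\[
|\phi(u)-e^{-u^2\sigma^2/2}|\le C(1+|u|)^3\delta^c.
\]
The unit vector was arbitrary, so \eqref{eq:fourier} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conc}]
Let $\Xi(l)$ be the covariance matrix between $\psi(A)$ and $\psi(B)$ when $|A|=|B|=m$ and $|A\cap B|=l$. The Hoeffding decomposition \cite{Hoe} gives positive semidefinite matrices $V_j$ such that
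\begin{equation}\label{eq:hoeff}
\Xi(l)=\sum_{j=1}^m\frac{\binom lj}{\binom mj}V_j,\qquad\sum_{j=1}^mV_j=m\Sigma_m.
\end{equation}
The increments of $\Xi$ are positive semidefinite and increasing in $l$. The last one is $\E\Cov(\psi([m])\mid X_1,\dots,X_{m-1})$, whose trace is at most $\E|D([m-1])|^2$. Therefore $|\Xi(l)-\Xi(l')|\le C|l-l'|$.

Take two independent pairs $(A,B)$ and $(A',B')$. Put $U=(\psi(A)-\psi(B))/\sqrt m$, and define $U'$ likewise. Given the four sets, the cross-covariance of $U$ and $U'$ is
\[
m^{-1}\big(\Xi(|A\cap A'|)-\Xi(|A\cap B'|)-\Xi(|B\cap A'|)+\Xi(|B\cap B'|)\big).
\]
The four overlaps are hypergeometric, with a common mean and with variance at most $m$. So this matrix has expected norm at most $Cm^{-1/2}$.

Given the sets, apply Proposition~\ref{prop:clt} to $(U,U')$, to $U$ and to $U'$, and use \eqref{eq:gauss}. It follows that the conditional law of $(U,U')$ is within expected $W_2$ distance $C\delta_m^c$ of the product of its marginals. These marginals depend only on $(A,B)$ and $(A',B')$ respectively, and the two pairs are independent.

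Fix coordinates $i,j$, and let $g(x)$ be the product of $x_i$ and $x_j$, each clipped to $[-L,L]$. The function $g(x)g(x')$ is $CL^3$-Lipschitz, so $|\Cov(g(U),g(U'))|\le CL^3\delta_m^c$. Moreover $\E|U_iU_j-g(U)|\le CL^{2-p}$. Consequently
\[
\E|\hat\Gamma-\E\hat\Gamma|\le CL^{2-p}+C\big(L^3\delta_m^c+L^4/n\big)^{1/2}.
\]
Since $1/n\le\delta_m$, taking $L$ to be a small negative power of $\delta_m$ proves the claim.
\end{proof}

\subsection{Proofs of Section~\ref{sec:boot}}

\begin{proof}[Proof of Theorem~\ref{thm:boot}]
Since $\E\tilde\Sigma_m=\Sigma_m$, part (i) follows from Propositions~\ref{prop:clt} and \ref{prop:conc} and from \eqref{eq:gauss}.

For (ii) we first examine the weights. Let $Q(z)=\prod_l(z_l-z)/(1-z_lz)$, which has modulus $1$ on the unit circle. For a polynomial $g$, the function $g(z)Q(0)/(zQ(z))$ has residue $g(0)$ at $0$ and residue $-w_jg(z_j)$ at $z_j$. Since $Q(0)\le e^{-\eps J/4}$, integration over the circle gives
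\begin{equation}\label{eq:extra}
\Big|g(0)-\sum_jw_jg(z_j)\Big|\le e^{-\eps J/4}\max_{|z|=1}|g(z)|.
\end{equation}
Further, $1-z_lz_j\le\eps$ and $|z_l-z_j|=\eps|l-j|/(4J)$. Hence
\[
\sum_j|w_j|\le\sum_j\frac{(4J)^{J-1}}{(j-1)!\,(J-j)!}=\frac{(8J)^{J-1}}{(J-1)!}\le(8e)^J\le25^J.
\]

Condition on $N=m$. For $t\le\eps/2$, Chebyshev's inequality gives
\[
\PP(\mathrm{Bin}(m,t)>n-m)\le\frac{2}{\eps n}\le C\delta_m^{1/2}.
\]
Outside this event, the overlap $|A\cap B|$ agrees with a $\mathrm{Bin}(m,1-t)$ variable. By \eqref{eq:hoeff},
\[
\E\hat\Gamma(t)=\frac{\Xi(m)-\E\,\Xi(|A\cap B|)}m=\frac1m\sum_{i=1}^m\big(1-(1-t)^i\big)V_i+O(\delta_m^{1/2}).
\]
Apply \eqref{eq:extra} to $g(z)=1-z^i$, and apply Proposition~\ref{prop:conc} to each $\hat\Gamma(t_j)$. Projection onto the positive semidefinite cone does not increase the distance to $\Sigma_m$. Thus
\[
\E\big[\,|\hat\Sigma_n-\Sigma_N|\bigm|N\big]\le Ce^{-\eps J/4}+C25^J\delta_N^c.
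\]
Since $\eps J\ge\frac14\sqrt{\log n}$, \eqref{eq:bootN} follows from Proposition~\ref{prop:clt}, \eqref{eq:gauss} and Jensen's inequality.

For \eqref{eq:nN}, again fix $N=m$. By \eqref{eq:burk} with $p'=2$ and exchangeability,
\[
\|\psi([n])-\psi([m])-\theta_n+\theta_m\|_2^2\le Cm\,\E|D([n-1])-D([m-1])|^2+C(n-m).
\]
By (E) and H\"older's inequality, the expectation on the right is at most $C\omega(n,\lceil2\eps n\rceil)^{1-2/p}$. Changing the normalization from $\sqrt m$ to $\sqrt n$ costs at most $C\eps$ in $L_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stab}]
For $\psi_n$, condition (E) holds at $n+1$. Suppose that the radii of stabilization of all components are at most $L$. As they are locally determined, deleting points outside $B_{X_0}(Ln^{-1/d})$ does not change the add-one cost. The probability that one of $\ell$ given points lies in this ball is at most $C\ell L^d\|f\|_2^2/n$. Letting $n\to\infty$ and then $L\to\infty$ shows that $\delta_{n+1}\to0$ for $\psi_n$.

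Since $\psi_n([n+1])-\psi_n([n])$ is bounded in $L_2$, Proposition~\ref{prop:clt} gives the first claim. The $p$th moments are bounded, so weak convergence implies convergence in $W_2$. Theorem~\ref{thm:boot}(i) gives the second claim.
\end{proof}

\subsection{Proofs for Metric Spaces}

\begin{proof}[Proof of Lemma~\ref{lem:super}]
The boundary map sends $Y(A)$ onto $Z_q(K^r(A))\cap B_q(K^s(A))$, with kernel $Z_{q+1}(K^s(A))$. This gives the identity.

Let $V(A)$ be any of the three spaces, and let $C(A)$ be the chain space containing it. For $A\subseteq B$ we have $V(A)=V(B)\cap C(A)$. Thus $V(A\cup\{j\})\cap V(B)=V(A)$, and there are injections
\[
\frac{V(A\cup\{j\})}{V(A)}\hookrightarrow\frac{V(B\cup\{j\})}{V(B)}\hookrightarrow\frac{C(B\cup\{j\})}{C(B)}.
\]
The last space has a basis of simplices consisting of $j$ and $q$ or $q+1$ of its neighbors. This proves \eqref{eq:super}.

For a partition, chains on different parts have boundaries with disjoint supports. Hence $V(A)\cap\bigoplus_iC(A_i)=\bigoplus_iV(A_i)$. So $V(A)/\bigoplus_iV(A_i)$ embeds in $C(A)/\bigoplus_iC(A_i)$, which gives the last claim.
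\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
By Lemma~\ref{lem:super}, $|D(A)|\le D^\Phi(A)\le3k(1+\deg_A(0))^{q+1}$. Given $X_0$, the variable $\deg_{[m-1]}(0)$ is binomial with mean at most $nP(B_{X_0}(2s))$. By (D), its $a$th moment is at most $C$. This gives (E) and $\mu_n\le C$.

Lemma~\ref{lem:super} also gives
\begin{equation}\label{eq:sandwich}
|D(B)-D(A)|\le D^\Phi(B)-D^\Phi(A)\qquad\text{for }A\subseteq B.
\end{equation}
So the maximum defining $\omega(m,\ell)$ is at most $D^\Phi([m-1])-D^\Phi([m-1-\ell])$. Taking expectations gives the bound $\mu_m-\mu_{m-\ell}$. The sum of these bounds over $m\le n$ telescopes to at most $\ell\mu_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\omega(m,\ell)$ increases with $\ell$, Lemma~\ref{lem:stable} with $\ell=\ell_n$ gives
\[
\sum_{n/4\le m\le n}\delta_m\le Cn^{1-\gamma}.
\]
Thus $\delta_m\le n^{-\gamma/2}$ for all but $Cn^{1-\gamma/2}$ of these $m$. Part (a) follows from Proposition~\ref{prop:clt} and Theorem~\ref{thm:boot}(i).

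The same sum shows that $\E\delta_N\le Cn^{-\gamma}/\eps\le Cn^{-\gamma/2}$. As $5^J=n^{o(1)}$, part (b) follows from Proposition~\ref{prop:clt} and \eqref{eq:bootN}.

For (c), note that (D) remains true when $n$ is replaced by $m\le n$. Lemma~\ref{lem:stable} gives
\[
\sum_{n/2\le m\le n}\omega(m,\lceil2\eps_mm\rceil)\le Cn(\log n)^{-1/4}.
\]
All but $Cn(\log n)^{-1/8}$ of these terms are at most $(\log n)^{-1/8}$. For each such $m$, combine \eqref{eq:nN} with the bound just proved for (b), both at sample size $m$.
\end{proof}

\subsection{Proof for Manifolds}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
All samples are rescaled by $(n/\lambda)^{1/d}$, so $\mu_m$ now depends on $n$. Regard $\Phi$ as a function of finite subsets of $\R^{d'}$. Let $\eta_t$ be a Poisson process of intensity $t$ on $\R^d\subseteq\R^{d'}$, and define
\[
h_L(t)=\E\big[\Phi((\eta_t\cap B_0(L))\cup\{0\})-\Phi(\eta_t\cap B_0(L))\big],\qquad h=\lim_{L\to\infty}h_L.
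\]
By \eqref{eq:super}, $h_L(t)$ increases in both $L$ and $t$, and $h(t)\le C(1+t)^{q+1}$. Let $\Lambda$ be the set of discontinuities of $h$ in $(0,\infty)$, and put $g(t)=\int_0^th$. The condition on $\lambda$ can fail only if $\lambda$ times an atom of $f(X_0)$ lies in $\Lambda$. This proves the last sentence of the theorem.

\emph{Step 1: local limits.} For $P$-almost every $x$, the measures $t^{-d}P(x+t\,\cdot)$ converge vaguely as $t\to0$ to $f(x)$ times Lebesgue measure on a $d$-plane \cite[Theorem 2.83]{AFP}. Hence, if $m/n\to u>0$, the rescaled sample of size $m-1$ seen from $X_0=x$ converges in law to a rotated copy of $\eta_{u\lambda f(x)}$.

H\"older's and Young's inequalities give
\[
\int P(B_x(t))^a\,P(dx)\le(C_0t^d)^a\int f^{a+1}\,d\cH^d.
\]
So (D) holds uniformly in $n$, and the number of points in a fixed rescaled ball about $X_0$ has bounded $a$th moment. The function $\tau$ is continuous and homogeneous of degree one. Almost surely, therefore, no simplex of positive dimension in $\eta_t\cup\{0\}$ enters exactly at one of the times $r_i,s_i$. These facts give the uniform integrability and almost sure continuity needed for the expectations of the local functionals below to converge.

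\emph{Step 2: the mean of $\Phi$.} We claim that for every $u>0$,
\begin{equation}\label{eq:lln}
\frac1n\E\Phi([\lfloor un\rfloor])\to F(u):=\E\,\frac{g(u\lambda f(X_0))}{\lambda f(X_0)}.
\end{equation}
First let $P$ be uniform on $[0,1]^d$, with $\lambda=t$ and $u=1$, and let $m/n\to v\in(0,1]$. Monotonicity and Step 1 give $\liminf\mu_m\ge h_L(vt)$ for every $L$. For $v'>v$, a sample of independent Poisson size with mean $v'n$ contains $X_1,\dots,X_{m-1}$ with probability tending to $1$. After rescaling, it is a restriction of $\eta_{v't}$. Hence $\limsup\mu_m\le h(v't)$. Bounded convergence now gives
\[
\frac1n\E\Phi([n])=\frac1n\sum_{m\le n}\mu_m\to\int_0^1h(vt)\,dv=\frac{g(t)}t.
\]

For general $P$, partition $\R^{d'}$ by a cubic grid of side $L$ with uniformly random orientation and shift. For $x\in S$, let $\xi_L(x,S)$ be the average over grids of $\Phi(S\cap Q)/|S\cap Q|$, where $Q$ is the cube containing $x$. This functional is local and invariant under isometries, and $\Phi(S\cap Q)/|S\cap Q|\le C|S\cap Q|^{q+1}$. A simplex of diameter at most $2s$ is cut by the grid with probability at most $2sd'/L$. By Lemma~\ref{lem:super},
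\[
\Big|\Phi(S)-\sum_{x\in S}\xi_L(x,S)\Big|\le\frac CL\sum_{x\in S}|S\cap B_x(2s)|^{q+1}.
\]
With $\zeta_L(t)=\E\xi_L(0,\eta_t\cup\{0\})$, Step 1 yields
\[
\limsup_n\Big|\frac1n\E\Phi([\lfloor un\rfloor])-u\,\E\zeta_L(u\lambda f(X_0))\Big|\le\frac{Cu}L\,\E(1+u\lambda f(X_0))^{q+1},
\]
where $C$ depends only on $d,d',\psi$. Applied to the cube, this shows that
\[
|\zeta_L(t)-g(t)/t|\le C(1+t)^{q+1}/L.
\]
Insert this estimate in the preceding display and let $L\to\infty$ to obtain \eqref{eq:lln}.

\emph{Step 3: stability.} By the assumption on $\lambda$ and dominated convergence, $F$ is differentiable at $1$, with $F'(1)=\E h(\lambda f(X_0))$. The increments $\mu_m$ of $\E\Phi([m])$ are nondecreasing. So if $m/n\to1$, then for every small $v>0$,
\[
\frac{F(1-v)-F(1-2v)}v\le\liminf\mu_m\le\limsup\mu_m\le\frac{F(1+2v)-F(1+v)}v.
\]
Thus $\mu_m\to F'(1)$. By Lemma~\ref{lem:stable}, $\omega(n,\ell)\to0$ whenever $\ell=o(n)$. In view of Proposition~\ref{prop:clt} and Theorems~\ref{thm:boot} and \ref{thm:main}(b), it remains only to show that $\Sigma_n$ converges.

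\emph{Step 4: the covariance.} Let $D_L$ be the add-one cost computed from the points within rescaled distance $L$ of the added point. By \eqref{eq:sandwich} and Steps 1 and 3,
\[
\limsup_n\E|D([n-1])-D_L([n-1])|\le\E(h-h_L)(\lambda f(X_0)).
\]
The right side tends to $0$ as $L\to\infty$. Both costs are bounded in $L_p$, so the approximation also holds in $L_2$.

By \eqref{eq:cov}, $\Sigma_n=(2n)^{-1}\sum_j\E[\Delta_j\psi_n(\tilde\Delta_j\psi_n)^\top]$. Each factor is a difference of add-one costs at $X_j$ and $X_j'$. Replace these costs by their local versions, and call the result $\Sigma_{n,L}$. Then $\lim_L\limsup_n|\Sigma_n-\Sigma_{n,L}|=0$.

Let $j/n\to v\in(0,1)$, and condition on $X_j$ and $X_j'$. The samples $\{X_i\}_{i<j}$, $\{X_i'\}_{i<j}$ and $\{X_i\}_{i>j}$, seen from these two points, converge jointly to six independent Poisson processes. As in Step 1, the $j$th localized summand converges to a limit depending only on $v$ and $L$. The summands are bounded, so $\Sigma_{n,L}$ converges for each $L$. Hence $\Sigma_n$ is a Cauchy sequence.
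\end{proof}

\subsection{Proof for Exceptional Sample Sizes}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{Step 1: the space.} By \cite{Gal}, there is a $\kappa>0$ with the following property. For every large multiple $b$ of $6$, there is a binary $(b/2)\times b$ matrix with three ones per column and six per row, all of whose nonzero kernel vectors have weight at least $\kappa b$. The kernel has dimension at least $b/2$.

Take a circle for each row. For each column take a sphere with three holes, and attach its boundary circles to the circles of the three corresponding rows. Use one fixed triangulation of this surface, in which the boundary is a full subcomplex consisting of three circles of equal length. Let $\mathcal Y$ be the barycentric subdivision of the resulting complex. It is a two-dimensional flag complex with $V\asymp b$ vertices, whose degrees are bounded by a constant $\Delta$.

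A $2$-cycle over $\mathbb F_2$ is constant on each surface, and the vector of these constants lies in the kernel of the matrix. Conversely, every kernel vector gives a $2$-cycle. So every nonzero $2$-cycle uses at least $\alpha V$ vertices, for a constant $\alpha>0$.

Add $V$ isolated vertices, and let $\mathsf A$ be the adjacency matrix of the resulting graph. Choose $2V$ unit vectors with the positive definite Gram matrix $I+\mathsf A/(2\Delta)$. Adjacent vertices are at distance $2r:=\sqrt{2-1/\Delta}$, and other pairs are at distance $\sqrt2$. Repeated points do not change the homotopy type of a Vietoris--Rips complex. Thus $T=\beta_2^{r,r}([n])$ is the dimension of the space of $2$-cycles of $\mathcal Y$ supported on sampled vertices.

\emph{Step 2: the distribution.} Let $P_\pi$ spread mass $\pi$ uniformly over the vertices of $\mathcal Y$, and mass $1-\pi$ uniformly over the isolated ones. Let $n=KV$ for a large fixed integer $K$. The bound on balls holds with $M=K(\Delta+1)$.

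Under $P_{1/2}$, each vertex is missed with probability at most $e^{-K/2}$. If $K$ is large, then with probability at least $3/4$ fewer than $b/2$ surfaces have a missing vertex, and in that case $T\ge1$. On the other hand, Markov's inequality gives $\PP(T\ge1)\le K\pi/\alpha$ under $P_\pi$. By continuity there is a $\pi\in[\alpha/(2K),1/2]$ with $\PP(T=0)=1/2$. Put $P=P_\pi$.

Lemma~\ref{lem:stable} and \eqref{eq:burk} give $\E|T-\E T|^3\le Cn^{3/2}$. Because of the atom at zero, also $\E T^3\le Cn^{3/2}$.

\emph{Step 3: proof of (a).} Let $H$ be the number of distinct sampled vertices of $\mathcal Y$. Independently, order the vertices of $\mathcal Y$ uniformly at random. Let $t(j)$ be the second Betti number of the subcomplex induced by the first $j$ vertices, with $t(j)=0$ for $j\le0$. Then $t$ is nondecreasing, and $T$ has the law of $t(H)$.

Remove the vertices in reverse order. As long as $t\ge1$, there is a nonzero cycle, and removing any of its vertices lowers $t$. So each such step lowers $t$ with conditional probability at least $\alpha$. Comparison with a binomial variable shows that, for fixed $u>0$,
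\begin{equation}\label{eq:drop}
\PP\big(t(H-\lceil u\sqrt n\rceil)\ge1,\ t(H)\le\alpha u\sqrt n/2\big)\to0.
\end{equation}

When the numbers of balls and boxes are comparable, the number of occupied boxes is asymptotically normal with variance of the same order \cite{Weiss}. Conditioning on the number of observations in $\mathcal Y$, we see that $H$ lies in any given interval of length $\lceil u\sqrt n\rceil$ with probability at most $Cu+o(1)$. Since $\min\{j:t(j)\ge1\}$ is independent of $H$,
\[
\PP\big(t(H-\lceil u\sqrt n\rceil)=0,\ t(H)\ge1\big)\le Cu+o(1).
\]
Take $u$ small and combine this with \eqref{eq:drop}. There is a $c_1>0$ such that $\PP(T\ge c_1\sqrt n)\ge1/4$ for large $n$.

Every subsequential weak limit of $T/\sqrt n$ therefore has mass at least $1/2$ at zero and at least $1/4$ on $[c_1,\infty)$. No normal law has this property. The third moments are bounded, so compactness gives (a) for large $n$, with some constant $c_2>0$.

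\emph{Step 4: proof of (b).} Let $P'=P_{\pi-v/\sqrt n}$, where $v$ is a large constant. Obtain a sample from $P'$ by moving each observation in $\mathcal Y$ to a random isolated vertex, independently with probability $v/(\pi\sqrt n)\ge2v/\sqrt n$. Let $H'\le H$ and $T'\le T$ be the resulting quantities.

The number of vertices of $\mathcal Y$ sampled exactly once under $P$ has mean of order $n$ and variance $O(n)$. It therefore exceeds $c_3n$ with probability tending to $1$. Hence $H'\le H-c_3v\sqrt n$ with probability tending to $1$. Since $T'$ has the law of $t(H')$, \eqref{eq:drop} and Markov's inequality give
\[
\PP(T'\ge1)\le C/v+o(1).
\]
By H\"older's inequality, $\E T'^2/n\le Cv^{-1/3}+o(1)$. Fix $v$ so large that $\cL_n(P')$ is eventually within $c_2/2$ of the point mass at zero. That point mass is a degenerate normal law, so (a) gives $W_2(\cL_n(P),\cL_n(P'))\ge c_2/2$.

The likelihood ratio of the two samples has second moment
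\[
\Big(1+\frac{v^2}{n\pi(1-\pi)}\Big)^n\le C.
\]
Let $E=\{W_2(\hat\cL,\cL_n(P))\ge c_2/4\}$. By the Cauchy--Schwarz inequality, $\PP_{P'}(E)\le C\,\PP_P(E)^{1/2}$. So $\max\{\PP_P(E),\PP_{P'}(E^c)\}$ is bounded below by a positive constant. On $E^c$ we have $W_2(\hat\cL,\cL_n(P'))\ge c_2/4$, which proves (b).
\end{proof}

\end{document}
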